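\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\tab}{\mathsf{Tab}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mon}{\mathsf{m}}

\title[From singular to highest weight polynomials]{A short path from singular to highest weight Jack and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For special parameters, the nonsymmetric Macdonald polynomial indexed by a quasistaircase is singular. It defines a projection that sends the lowest symmetric vector-valued polynomial to a highest weight symmetric Macdonald polynomial. The second statement is due to Colmenarejo, Dunkl and Luque. It rests on the first, which was proved by Colmenarejo and Dunkl. We give a short proof of both, and of their Jack analogues, assuming only standard facts about generic parameters. One lemma about listing the cells of a Ferrers diagram settles every question about poles.
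\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial is \emph{singular} when every Dunkl operator annihilates it, and \emph{highest weight} when the sum of these operators does. Highest weight symmetric Jack polynomials indexed by quasistaircases appear in the work of Bernevig and Haldane on the fractional quantum Hall effect \cite{BH}. Colmenarejo, Dunkl and Luque connected the two notions \cite{CDL}. Singular Macdonald polynomials give a projection $\rho$ from vector-valued to scalar polynomials, and the main theorem of \cite{CDL} says that $\rho$ sends the symmetric polynomial $F_\tau$ of least degree to a highest weight Macdonald polynomial.

The hard ingredient is that the quasistaircase polynomials are defined and singular at the special parameters. This is assumed in \cite{CDL} and is the subject of a separate paper of 27 pages by Colmenarejo and Dunkl \cite{CD}. They reduce the absence of poles to certain special tableaux and then analyze the critical pairs of these tableaux. The Jack case is a theorem of Dunkl \cite{D}. For a subfamily of quasistaircases the absence of poles also follows from Kasatani's work on wheel conditions \cite{Kas}, and Carr\'e, Goncalves and Luque recently treated staircases by following poles through the Yang--Baxter graph \cite{CGL}. The highest weight property alone was obtained by Jolicoeur and Luque from a formula of Lassalle \cite{JL}. Berkesch Zamaere, Griffeth and Sam also pass from Dunkl's singular polynomials to symmetric Jack polynomials, in order to prove clustering properties \cite{BGS}.

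We prove the whole chain, singularity included, without using any of these results. A pole can occur only if two labels have the same spectral vector. A competing label gives a way of listing the cells of a Ferrers diagram, and we show that this list has to be the row-by-row one (Lemma~\ref{lem:list}). This lemma is the new ingredient. It replaces the reduction and the critical pair analysis of \cite{CD}, and it also excludes poles of the symmetric polynomial. After that, we obtain the highest weight polynomial by symmetrizing a single product, so vector-valued Macdonald polynomials are not needed. The plan of deducing singularity from the absence of poles is that of \cite{D,CD}. The projection and the formula for symmetric elements come from \cite{CDL}, and we include their proofs.

Section~\ref{sec:rep} fixes the notation for tableaux and for the Hecke algebra. Section~\ref{sec:vec} treats the projection and the symmetric vector-valued polynomials. Section~\ref{sec:mac} lists what we use about Jack and Macdonald polynomials with generic parameters. The main theorem is stated and proved in Section~\ref{sec:qs}, and Section~\ref{sec:end} contains some closing comments.

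\section{Representation theory}\label{sec:rep}

\subsection{Combinatorial objects}
Compositions have $N$ nonnegative parts, and $\alpha^+$ is the partition obtained by sorting $\alpha$. For compositions of equal size, $\beta\preceq\alpha$ means that $\beta_1+\dots+\beta_i\le\alpha_1+\dots+\alpha_i$ for all $i$. We write $\beta\lhd\alpha$ if $\beta^+\prec\alpha^+$, or if $\beta^+=\alpha^+$ and $\beta\prec\alpha$. The \emph{rank function} is
\[
r_\alpha(i)=\#\{j:\alpha_j>\alpha_i\}+\#\{j\le i:\alpha_j=\alpha_i\}.
\]

Let $\tau$ be a partition of $N$, drawn with its first row at the bottom. The cell $u=(i,j)$ in row $i$ and column $j$ has \emph{content} $c(u)=j-i$. Throughout, $\lambda$ is the partition with $\tau_i$ parts equal to $i-1$, for each $i$.

Let $\tab_\tau$ be the set of fillings of $\tau$ by $1,\dots,N$ that decrease along rows and up columns. For a filling $\S$, let $\CT_\S[i]$ be the content of the cell containing $i$, and let $\S^{(i)}$ be the result of exchanging $i$ and $i+1$. Entering $N,N-1,\dots,1$ by columns gives the tableau $\S_0$, and entering them by rows gives $\S_1$. Any two elements of $\tab_\tau$ are joined by exchanges $\S\mapsto\S^{(i)}$ that stay in $\tab_\tau$.

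\subsection{The Hecke algebra and its irreducible representations}
Let $q$ and $t$ be nonzero, with $t$ not a root of unity. The Hecke algebra has generators $T_1,\dots,T_{N-1}$ subject to the braid relations and to $(T_i-t)(T_i+1)=0$. All operators act on the right. The representation $\tau$ on the space $V_\tau$ with basis $\tab_\tau$ is given by the following \emph{action formulas} (see \cite{DL12}), in which
\[
\eta_\delta=\frac{(1-t^{\delta-1})(1-t^{\delta+1})}{(1-t^\delta)^2}.
\]
\begin{itemize}
\item[(I)] If $i$ and $i+1$ share a row of $\S$, then $\S\tau(T_i)=t\S$.
\item[(II)] If they share a column, then $\S\tau(T_i)=-\S$.
\item[(III)] The other tableaux come in pairs $\S,\S^{(i)}$ with $\delta=\CT_\S[i]-\CT_\S[i+1]\ge2$, so that $i$ lies in a lower row of $\S$ than $i+1$. For such a pair,
\[
\S\tau(T_i)=\S^{(i)}+\frac{t-1}{1-t^{-\delta}}\S,\qquad
\S^{(i)}\tau(T_i)=t\eta_\delta\,\S+\frac{t-1}{1-t^{\delta}}\S^{(i)}.
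\]
\end{itemize}
A \emph{basis of isotype $\tau$} is a linearly independent family of polynomials, indexed by $\tab_\tau$, that obeys these formulas. Let $\gamma(\S)$ be the product of the numbers $\eta_{\CT_\S[j]-\CT_\S[i]}$ over the pairs $i<j$ with $\CT_\S[j]-\CT_\S[i]\ge2$. In case (III) we have $\gamma(\S^{(i)})=\eta_\delta\gamma(\S)$.

The \emph{symmetrizer} $\Sigma=\sum_{w\in\mathcal S_N}T_w$ satisfies $\Sigma T_i=t\Sigma$. A vector $F$ in a module is \emph{symmetric} if $FT_i=tF$ for all $i$. In that case $F\Sigma$ is a nonzero scalar times $F$.

\subsection{Operators on polynomials}
Let $\cP$ be the ring of polynomials in $x_1,\dots,x_N$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put $f\partial_i=(f-fs_i)/(x_i-x_{i+1})$. The Hecke algebra acts on $\cP$ by
\[
fT_i=(1-t)x_{i+1}(f\partial_i)+t\,fs_i .
\]
The equation $fT_i=tf$ holds exactly when $fs_i=f$. The equation $fT_i=-f$ holds exactly when $f$ is $tx_i-x_{i+1}$ times a polynomial fixed by $s_i$. With $f\omega=f(qx_N,x_1,\dots,x_{N-1})$, the Cherednik and Dunkl operators are
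\begin{equation}\label{eq:ops}
\begin{gathered}
\xi_i=t^{i-1}T_{i-1}^{-1}\cdots T_1^{-1}\,\omega\,T_{N-1}\cdots T_i,\\
\cD_N=(1-\xi_N)x_N^{-1},\qquad \cD_i=t^{-1}T_i\cD_{i+1}T_i .
\end{gathered}
\end{equation}

Call $x^{\alpha}$ \emph{lower} than $x^\beta$ if $\alpha^+\prec\beta^+$. Expanding $\partial_i$ shows that $x^\beta T_i$ involves only $x^\beta$, $x^{\beta s_i}$ and lower monomials, and that it equals $x^{\beta s_i}$ plus lower monomials when $\beta_i>\beta_{i+1}$. Now let $\beta$ be a partition, with monomial symmetric function $\mon_\beta$. Writing each permutation as an element of the stabilizer of $\beta$ times a shortest coset representative, we get
\begin{equation}\label{eq:lead}
(x^\beta+\text{lower terms})\,\Sigma=C\,\mon_\beta+\text{lower terms},\qquad
C=\sum_{\beta w=\beta}t^{\ell(w)} .
\end{equation}
The constant $C$ is a product of $t$-factorials, so it is not zero.

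\section{Vector-valued polynomials}\label{sec:vec}

\subsection{The operators}
On $\cP_\tau=\cP\otimes V_\tau$ put
\[
\bT_i=(1-t)\partial_ix_{i+1}\otimes1+s_i\otimes\tau(T_i),\qquad
\bw=t^{1-N}\omega\otimes\tau(T_1\cdots T_{N-1}).
\]
The $\bT_i$ define an action of the Hecke algebra \cite{DL12}. The operators $\bE_i$ and $\bD_i$ are defined like $\xi_i$ and $\cD_i$ in \eqref{eq:ops}, with $\bT_i$ and $\bw$ in place of $T_i$ and $\omega$. The scalar operators are the case $\tau=(N)$.

\begin{lem}\label{lem:D}
Each $\bD_i$ maps $\cP_\tau$ to itself and lowers the degree by one. If $F$ is symmetric, so is $F\sum_i\bD_i$.
\end{lem}

\begin{proof}
We have $t\bT_i^{-1}=(1-t)\partial_ix_i\otimes1+s_i\otimes t\tau(T_i)^{-1}$. So $\bT_i^{-1}$ agrees with $s_i\otimes\tau(T_i)^{-1}$ modulo $x_i$, and it sends multiples of $x_{i+1}$ to multiples of $x_i$. Using this for $i=N-1,\dots,1$ and then applying $\bw$ gives $F\bE_N\equiv F(x_1,\dots,x_{N-1},qx_N)\equiv F$ modulo $x_N$. The first claim follows.

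Let $F$ be symmetric and put $H=F\bD_N=(F-F\bw)/x_N$. For $j\le N-2$ the braid relations give $\bw\bT_j=\bT_{j+1}\bw$, so $H\bT_j=tH$. Hence
\[
F\sum_i\bD_i=H(1+\bT_{N-1}+\bT_{N-1}\bT_{N-2}+\dots+\bT_{N-1}\cdots\bT_1)
\]
is proportional to $H\Sigma$.
\end{proof}

\subsection{Projections}
The next statement is \cite[Theorem 3.8]{CDL}, and the argument is essentially the one given there.

\begin{prop}\label{prop:rho}
Let $\{g_\S\}$ be a basis of isotype $\tau$ consisting of singular polynomials. Then the map $\rho:f\otimes\S\mapsto fg_\S$ intertwines $\bT_i,\bw,\bE_i,\bD_i$ with $T_i,\omega,\xi_i,\cD_i$.
\end{prop}

\begin{proof}
For $\bT_i$, use the product rule $(fg)T_i=(1-t)x_{i+1}(f\partial_i)g+(fs_i)(gT_i)$. The span of the $g_\S$ is stable under the $T_i$, and $\xi_N$ is the identity on it. By \eqref{eq:ops}, $\omega$ therefore acts on this span as $t^{1-N}T_1\cdots T_{N-1}$. Since $\omega$ is multiplicative, $\bw\rho=\rho\omega$. The other operators are built from these and from division by $x_N$.
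\end{proof}

\subsection{The symmetric elements}
Let $T_i'$ be the operator $T_i$ on $\cP$ with $t$ replaced by $1/t$. Part (a) below is \cite[Theorem 3.4]{CDL}.

\begin{prop}\label{prop:sym}
Let $F=\sum_\S\gamma(\S)^{-1}h_\S\otimes\S$.
\begin{itemize}
\item[(a)] $F$ is symmetric if and only if the $T_i'$ act on the $h_\S$ by the action formulas with $t$ replaced by $1/t$.
\item[(b)] There is no nonzero symmetric element of degree less than $|\lambda|$. Those that are homogeneous of degree $|\lambda|$ span a space of dimension at most one.
\end{itemize}
\end{prop}

\begin{proof}
(a) If $v\tau(T_i)=tv$, then $(f\otimes v)\bT_i=fT_i\otimes v$. If $v\tau(T_i)=-v$, then $(f\otimes v)\bT_i=-t\,fT_i'\otimes v$. Splitting $V_\tau$ into these two eigenspaces shows that $F\bT_i=tF$ is equivalent to $F(T_i'\otimes1)=F(1\otimes\tau(T_i)^{-1})$. Now compare coefficients. Cases (I) and (II) give $h_\S T_i'=t^{-1}h_\S$ and $h_\S T_i'=-h_\S$. In case (III), $\gamma(\S^{(i)})=\eta_\delta\gamma(\S)$ gives
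\[
h_\S T_i'=h_{\S^{(i)}}+\frac{t^{-1}-1}{1-t^{\delta}}h_\S,\qquad
h_{\S^{(i)}}T_i'=t^{-1}\eta_\delta h_\S+\frac{t^{-1}-1}{1-t^{-\delta}}h_{\S^{(i)}} .
\]
These are the required formulas, because $\eta_\delta$ is unchanged by $t\mapsto1/t$.

(b) Let $F\neq0$ be symmetric. The last display shows that $h_{\S_0}$ determines $F$, so $h_{\S_0}\ne0$. Let $x^\beta$ be its lexicographically largest monomial. If $i$ lies just above $i+1$ in $\S_0$, then $h_{\S_0}$ is $x_i-tx_{i+1}$ times a polynomial fixed by $s_i$, so $\beta_i>\beta_{i+1}$. Hence $\beta_i\ge k-1$ when $i$ is in row $k$ of $\S_0$. It follows that $|\beta|\ge|\lambda|$, with equality for only one $\beta$. Two independent solutions of degree $|\lambda|$ would have a nonzero combination in which this monomial cancels, which is impossible.
\end{proof}

\section{Jack and Macdonald polynomials}\label{sec:mac}

\subsection{Macdonald polynomials}
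We use the following standard facts for indeterminate $q$ and $t$; see \cite{BF,DL12} and \cite[Chapter VI]{Mac}. The $\xi_i$ commute, and
\[
x^\alpha\xi_i=\zeta_\alpha(i)x^\alpha+\sum_{\beta\lhd\alpha}(\ast)\,x^\beta,\qquad
\zeta_\alpha(i)=q^{\alpha_i}t^{N-r_\alpha(i)},
\]
with coefficients in $\mathbb Z[q,t^{\pm1}]$. The \emph{nonsymmetric Macdonald polynomial} $M_\alpha$ is the joint eigenfunction with \emph{spectral vector} $\zeta_\alpha$ and $\lhd$-leading term $t^{-k}x^\alpha$, where $k=\#\{i<j:\alpha_i<\alpha_j\}$. If $\alpha_i=\alpha_{i+1}$, then $M_\alpha T_i=tM_\alpha$. If $\alpha_i<\alpha_{i+1}$ and $\theta=\zeta_\alpha(i+1)/\zeta_\alpha(i)$, then
\begin{equation}\label{eq:exch}
\begin{aligned}
M_\alpha T_i&=M_{\alpha s_i}+\frac{t-1}{1-\theta}M_\alpha,\\
M_{\alpha s_i}T_i&=\frac{(1-t\theta)(t-\theta)}{(1-\theta)^2}M_\alpha+\frac{t-1}{1-\theta^{-1}}M_{\alpha s_i}.
\end{aligned}
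\end{equation}
The elementary symmetric functions $e_k(\xi)$ of $\xi_1,\dots,\xi_N$ commute with the $T_i$. For a partition $\alpha$, the \emph{symmetric Macdonald polynomial} $\mathrm M_\alpha$ is their symmetric joint eigenfunction of the form $\mon_\alpha+\text{lower terms}$. Its eigenvalues are $e_k(\zeta_\alpha)$.

\subsection{Jack polynomials}\label{sub:jack}
At $t=1$ the Hecke algebra is the group algebra of $\mathcal S_N$, and the action formulas are read as limits. Let $s_{ij}$ be a transposition and $f\partial_{ij}=(f-fs_{ij})/(x_i-x_j)$. The Dunkl and Cherednik operators are now
\[
\cD_i=\frac{\partial}{\partial x_i}+\kappa\sum_{j\ne i}\partial_{ij},\qquad
\cU_i=\cD_ix_i+1+\kappa\sum_{j>i}s_{ij}.
\]
Replacing $\partial_{ij}$ by $\partial_{ij}\otimes\tau(s_{ij})$ and $s_{ij}$ by $s_{ij}\otimes\tau(s_{ij})$ gives $\bD_i$ and $\mathbf U_i$ on $\cP_\tau$. The facts above have the following counterparts \cite{KS,DL11}. The $\cU_i$ commute and are triangular, with coefficients in $\mathbb Z[\kappa]$ and diagonal entries $\varsigma_\alpha(i)=\alpha_i+1+\kappa(N-r_\alpha(i))$. Their monic joint eigenfunctions $J_\alpha$ satisfy $J_\alpha s_i=J_\alpha$ if $\alpha_i=\alpha_{i+1}$. If $\alpha_i<\alpha_{i+1}$ and $y=\kappa/(\varsigma_\alpha(i)-\varsigma_\alpha(i+1))$, then
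\begin{equation}\label{eq:exchJ}
J_\alpha s_i=J_{\alpha s_i}+yJ_\alpha,\qquad J_{\alpha s_i}s_i=(1-y^2)J_\alpha-yJ_{\alpha s_i}.
\end{equation}
The $e_k(\cU)$ commute with $\mathcal S_N$, and their monic symmetric joint eigenfunctions are the symmetric Jack polynomials $\mathrm J_\alpha$.

\subsection{Poles}
The following criterion is well known; see for instance \cite{Kas}.

\begin{lem}\label{lem:pole}
Fix nonzero values of $q$ and $t$.
\begin{itemize}
\item[(a)] If $\zeta_\beta\ne\zeta_\alpha$ at these values for all $\beta\lhd\alpha$, then $M_\alpha$ has no pole there.
\item[(b)] Let $\alpha$ be a partition. Suppose that, at these values, $\zeta_\beta$ is not a permutation of $\zeta_\alpha$ for any partition $\beta\prec\alpha$. Then $\mathrm M_\alpha$ has no pole there, and it is the only symmetric joint eigenfunction of the $e_k(\xi)$ of the form $\mon_\alpha+\text{lower terms}$.
\end{itemize}
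\end{lem}

\begin{proof}
For each $\beta\lhd\alpha$ choose $i=i(\beta)$ with $\zeta_\beta(i)\ne\zeta_\alpha(i)$ at the given values, and put
\[
\Pi=\prod_{\beta\lhd\alpha}\frac{\xi_{i}-\zeta_\beta(i)}{\zeta_\alpha(i)-\zeta_\beta(i)} .
\]
This operator has no pole there. It fixes $M_\alpha$ and kills the $M_\beta$ with $\beta\lhd\alpha$, hence also the $x^\beta$ with $\beta\lhd\alpha$. So $M_\alpha$ is a power of $t$ times $x^\alpha\Pi$, which proves (a). For (b), form the same product with the $e_k(\xi)$ and the partitions $\beta\prec\alpha$. Then $\mathrm M_\alpha=\mon_\alpha\Pi$, and any eigenfunction $f$ of the stated form satisfies $f=f\Pi=\mon_\alpha\Pi$.
\end{proof}

\section{The quasistaircase partition}\label{sec:qs}

\subsection{The main theorem}
Fix integers $m,d\ge1$ and $n,l\ge2$, and let
\[
\tau=\bigl(dn-1,(n-1)^{l-2},\tau_l\bigr),\qquad 1\le\tau_l\le n-1,\qquad N=|\tau|.
\]
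Put $a_1=0$ and $a_i=d+i-2$ for $2\le i\le l$. The \emph{quasistaircase} $\mu$ has $\tau_i$ parts equal to $ma_i$, so $\mu+\lambda$ has $\tau_i$ parts equal to $ma_i+i-1$. For a filling $\Y$ of $\tau$, let $\alpha(\Y)$ be the composition whose $k$th part is $ma_i$ when $k$ lies in row $i$ of $\Y$. In particular $\alpha(\S_1)=\mu$.

We specialize the parameters to nonzero complex numbers such that, for integers $i$ and $j$,
\begin{equation}\label{eq:spec}
q^it^j=1\iff(i,j)\in\mathbb Z\cdot(m,n).
\end{equation}
Then $t$ is not a root of unity. The condition holds for the specialization of \cite{CDL,CD}, which is $(q,t)=(zv^{-n/g},v^{m/g})$ with $g=\gcd(m,n)$, with $z^{m/g}$ a primitive $g$th root of unity, and with $v\neq0$ not a root of unity. A transcendental $v$ plays the role of a formal parameter. Our $m$ and $n$ are called $m_0$ and $n_0$ in \cite[Section 5]{CDL}.

\begin{thm}\label{thm:main}
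Assume \eqref{eq:spec}.
\begin{itemize}
\item[(a)] The polynomials $M_{\alpha(\S)}$, $\S\in\tab_\tau$, have no poles, are singular, and form a basis of isotype $\tau$.
\item[(b)] The map $\rho:f\otimes\S\mapsto fM_{\alpha(\S)}$ intertwines $\bT_i,\bE_i,\bD_i$ with $T_i,\xi_i,\cD_i$.
\item[(c)] Up to a scalar, $\cP_\tau$ has exactly one nonzero symmetric element $F_\tau$ of least degree. It has degree $|\lambda|$ and is annihilated by $\sum_i\bD_i$. The polynomial $\mathrm M_{\mu+\lambda}$ has no pole, is a nonzero multiple of $F_\tau\rho$, and is highest weight.
\end{itemize}
\end{thm}

By Proposition~\ref{prop:sym}, $F_\tau=\sum_\S\gamma(\S)^{-1}h_\S\otimes\S$, where $\{h_\S\}$ is the basis of isotype $\tau$ of least degree for the parameter $1/t$. So it is the polynomial $F_\tau$ of \cite{CDL}. Part (c) is \cite[Theorem 5.16]{CDL}. Part (a) contains \cite[Theorems 5.9 and 5.10]{CDL} and is the main theorem of \cite{CD}.

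\subsection{Listing the cells}
A \emph{listing} is a bijection $p$ from the cells of $\tau$ to $\{0,\dots,N-1\}$. We call $u\to u'$ a \emph{step} if $p(u')=p(u)+1$, and a \emph{descent} if moreover $u'$ is in a lower row than $u$. With $\sigma_i=\tau_1+\dots+\tau_{i-1}$, the row-by-row listing is
\begin{equation}\label{eq:p0}
p_0(u)=\sigma_i+j-1=c(u)+na_i\qquad\text{for }u=(i,j).
\end{equation}

\begin{lem}\label{lem:list}
Let $p$ be a listing with $p(u)=c(u)+nb(u)$, where $b$ takes integer values and is nonnegative on the first row. Suppose that $b(u')>b(u)$ for every descent $u\to u'$, except possibly for one descent from a cell to the cell just below it. Then $p=p_0$.
\end{lem}

\begin{proof}
All congruences are modulo $n$. Note that $p\equiv c\equiv p_0$, and that every row but the first has at most $n-1$ cells. We claim that
\begin{equation}\label{eq:late}
\text{if $u$ is in row $k$ and $p(u)\ge\sigma_k$, then $p(u)\ge p_0(u)$.}
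\end{equation}
For $k=1$ this is the hypothesis $b(u)\ge0$. For $k\ge2$ it holds because $p_0(u)<\sigma_k+n$.

Consider a step $u\to u'$ with $u$ in row $i\ge2$ and $b(u')>b(u)$. Then
\[
c(u')\le c(u)+1-n\le-i,
\]
so $u'$ is above row $i$. Thus the only possible descent is the exceptional one. If there is no descent, the rows are listed in order. Then \eqref{eq:late} gives $p\ge p_0$ on all cells, and so $p=p_0$.

Suppose instead that the descent $(k+1,j)\to(k,j)$ occurs. Then the list begins
\[
\text{rows }1,\dots,k-1,\qquad A,\qquad B,\qquad\text{the rest of row }k,
\]
where $A$ is a part of row $k$ not containing $(k,j)$, and $B$ is a nonempty part of row $k+1$. Under $p_0$ the same positions hold rows $1,\dots,k$ and the first $|B|$ cells of row $k+1$. Comparing residues, we see that $B$ has a cell whose content is congruent to that of $(k+1,1)$, so $(k+1,1)\in B$. This cell comes first in $B$, since its predecessor would otherwise lie in row $k+1$ and in a column divisible by $n$. Therefore $|A|\equiv\tau_k\equiv-1$, and $|A|\ge n-1\ge j$. The column of the $j$th cell of $A$ is congruent to $j$, and is at most $j$ by \eqref{eq:late}. So that cell is $(k,j)$, a contradiction.
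\end{proof}

If $\Y$ decreases along rows and has the entry $k$ in the cell $u$, then $N-r_{\alpha(\Y)}(k)=p_0(u)$. So \eqref{eq:spec} and \eqref{eq:p0} give
\begin{equation}\label{eq:content}
\zeta_{\alpha(\Y)}(k)=t^{\CT_\Y[k]} .
\end{equation}
In the same way, the entries of $\zeta_{\mu+\lambda}$ are the numbers $q^{i-1}t^{j-i}$ for $(i,j)\in\tau$.

\begin{cor}\label{cor:unique}
Assume \eqref{eq:spec}.
\begin{itemize}
\item[(a)] Let $\S\in\tab_\tau$. Let $\Y$ be either $\S$, or $\S^{(i)}$ where $i$ and $i+1$ share a column of $\S$. If $\zeta_\beta=\zeta_{\alpha(\Y)}$, then $\beta=\alpha(\Y)$.
\item[(b)] If $\beta$ is a partition and $\zeta_\beta$ is a permutation of $\zeta_{\mu+\lambda}$, then $\beta=\mu+\lambda$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The rows of $\Y$ decrease, so \eqref{eq:content} applies. For the cell $u$ containing $k$, put $p(u)=N-r_\beta(k)$. By \eqref{eq:spec}, there is an integer $b(u)\ge0$ with
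\[
\beta_k=mb(u),\qquad p(u)=c(u)+nb(u).
\]
By the definition of the rank function, along a step either $b$ increases, or $b$ is constant and the entry of $\Y$ decreases. In a descent $u\to u'$ of the second kind, $c(u')=c(u)+1$. So $u'$ is below $u$ and weakly to its left, and it has the larger entry in $\S$. This is possible only if $u$ and $u'$ are the two exchanged cells. Lemma~\ref{lem:list} gives $p=p_0$, so $b=a_i$ on row $i$ and $\beta=\alpha(\Y)$.

(b) Match the cells $u=(i,j)$ with the indices $k$ so that $q^{\beta_k}t^{N-k}=q^{i-1}t^{j-i}$, and put $p(u)=N-k$. By \eqref{eq:spec}, there is an integer $b(u)$ with
\[
\beta_k=i-1+mb(u),\qquad p(u)=c(u)+nb(u).
\]
In particular $b\ge0$ on the first row. Since $\beta$ is a partition, $i-1+mb$ does not decrease along a step, so $b$ increases along every descent. Again $p=p_0$, and $\beta=\mu+\lambda$.
\end{proof}

\subsection{The singular polynomials}

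\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
By Corollary~\ref{cor:unique}(a) and Lemma~\ref{lem:pole}(a), $M_{\alpha(\Y)}$ has no pole for any $\Y$ as in the corollary. We may therefore specialize the formulas for the action of $T_i$, reading $\theta$ from \eqref{eq:content}.

If $i$ and $i+1$ share a row of $\S$, then $\alpha(\S)_i=\alpha(\S)_{i+1}$ and we get (I). If they share a column, take $\alpha=\alpha(\S^{(i)})$ in \eqref{eq:exch}. Then $\alpha s_i=\alpha(\S)$ and $\theta=t^{-1}$, so the second formula becomes $M_{\alpha(\S)}T_i=-M_{\alpha(\S)}$, which is (II). For a pair as in (III), take $\alpha=\alpha(\S)$. Then $\theta=t^{-\delta}$, and \eqref{eq:exch} is exactly (III). The $M_{\alpha(\S)}$ have distinct leading monomials, so they form a basis of isotype $\tau$.

Let $V$ be their span. Since $\CT_\S[N]=0$ for every $\S$, the operator $\xi_N$ is the identity on $V$, that is, $V\cD_N=0$. As $V$ is stable under the $T_i$, the recursion in \eqref{eq:ops} gives $V\cD_i=0$ for all $i$. This proves (a), and Proposition~\ref{prop:rho} gives (b).
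\end{proof}

\subsection{The highest weight polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Put $F=(x^\lambda\otimes\S_1)\Sigma$. This element is symmetric and homogeneous of degree $|\lambda|$, and $F\rho=(x^\lambda M_\mu)\Sigma$.

Let $x^\beta$ occur in $M_\mu$, so that $\beta^+\preceq\mu$. For every permutation $w$ we have $\lambda w\preceq\lambda$ and $\beta w\preceq\mu$. Hence $(\lambda+\beta)w\preceq\lambda+\mu$, with equality only if $\lambda w=\lambda$ and $\beta w=\mu$. Since $\lambda$ and $\mu$ have the same stabilizer, equality forces $\beta=\mu$. So $x^\lambda M_\mu$ is $x^{\mu+\lambda}$ plus lower terms, and \eqref{eq:lead} gives
\[
F\rho=C\,\mon_{\mu+\lambda}+\text{lower terms},\qquad C\ne0 .
\]
In particular $F\ne0$. By Proposition~\ref{prop:sym}(b), $F$ spans the symmetric elements of least degree, so we may take $F_\tau=F$. By Lemma~\ref{lem:D}, $F\sum_i\bD_i$ is symmetric of smaller degree, so it is zero. By part (b), $F\rho\sum_i\cD_i=0$.

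It remains to identify $F\rho$. By part (b), $F\rho\,e_k(\xi)=H\rho$ for some $H\in\cP_\tau$ homogeneous of degree $|\lambda|$. The polynomial $H\rho$ is symmetric, so it is a multiple of $H\rho\Sigma=(H\Sigma)\rho$. Moreover $H\Sigma$ is a multiple of $F$, by Proposition~\ref{prop:sym}(b). Thus $F\rho$ is a joint eigenfunction of the $e_k(\xi)$. By Corollary~\ref{cor:unique}(b) and Lemma~\ref{lem:pole}(b), $\mathrm M_{\mu+\lambda}$ has no pole and $F\rho=C\,\mathrm M_{\mu+\lambda}$.
\end{proof}

\subsection{The symmetric group case}

\begin{thm}
Let $\gcd(m,n)=1$ and $\kappa=-m/n$. Then Theorem~\ref{thm:main} holds for $J_{\alpha(\S)}$ and $\mathrm J_{\mu+\lambda}$, with $t=1$ and with the Dunkl and Cherednik operators of Section~\ref{sub:jack}.
\end{thm}

\begin{proof}
For integers $i$ and $j$, we have $i+\kappa j=0$ exactly when $(i,j)\in\mathbb Z\cdot(m,n)$. This is the additive form of \eqref{eq:spec}. So $\varsigma_{\alpha(\Y)}(k)=1+\kappa\,\CT_\Y[k]$, and Lemma~\ref{lem:pole} and Corollary~\ref{cor:unique} hold for $\varsigma$ with the same proofs. Formula \eqref{eq:exchJ} gives (II) with $y=1$ and (III) with $y=1/\delta$. On the span $V$ of the $J_{\alpha(\S)}$, the operator $\cU_N=\cD_Nx_N+1$ is the identity. So $V\cD_N=0$, and $V\cD_i=Vs_{iN}\cD_Ns_{iN}=0$. This proves (a).

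The map $\rho$ commutes with permutations, and (b) follows from the product rule
\[
(fg)\cD_i=f\,(g\cD_i)+\frac{\partial f}{\partial x_i}\,g+\kappa\sum_{j\ne i}(f\partial_{ij})(gs_{ij}).
\]
The operator $\sum_i\bD_i$ commutes with $\mathcal S_N$, which replaces Lemma~\ref{lem:D}. Formula \eqref{eq:lead} and Proposition~\ref{prop:sym} hold at $t=1$, with $\eta_\delta=1-\delta^{-2}$. The proof of (c) now applies unchanged.
\end{proof}

\section{Conclusion and perspective}\label{sec:end}

The proof uses two features of the shape $\tau$. Every row but the last has length congruent to $-1$ modulo $n$, and every row but the first is shorter than $n$. Under these conditions a competing spectral vector would force two descents. Two can indeed occur, so Lemma~\ref{lem:list} cannot be extended in that direction. For $n=3$ and $\tau=(2,2)$, consider the listing $(2,2),(1,2),(2,1),(1,1)$. It corresponds to the labels $(0,0,m,m)$ and $(0,m,0,m)$, which share the spectral vector $(t,1,1,t^{-1})$.

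We have not treated the factorizations at special points in \cite[Section 6]{CDL}, nor the question raised in \cite{CD} of whether quasistaircases give all singular Macdonald polynomials. Listings can be defined for any shape, and they may be useful for that question.

\end{document}
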